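\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\textbf{A Short Proof of the High Energy Asymptotics for the Periodic Schr\"odinger Operator}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short self-contained proof of Veliev's theorem on the periodic
Schr\"odinger operator in dimension $d\geq2$ with an arbitrary lattice of
periods. The theorem provides asymptotic formulas of arbitrary order for Bloch
eigenvalues and Bloch functions, and a lower bound for the measure of the
isoenergetic surfaces, which implies the Bethe--Sommerfeld conjecture. The proof
needs no classification of resonances. It also lowers the required Sobolev
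exponent of the potential from a number of order $d3^{d}$ to any
$s>3d^{2}+\frac32d$.
\end{abstract}

\section{Introduction}

The subject of this paper is the operator
\[
L=-\Delta+q(x),\qquad x\in\mathbb{R}^{d},\quad d\geq2,
\]
where $q$ is real and periodic with respect to a lattice $\Omega$. Let $\Gamma$
be the dual lattice, so that $q(x)=\sum_{\gamma\in\Gamma}q_{\gamma}e^{i(\gamma,x)}$.
We subtract a constant to make $q_{0}=0$, and give the period cell measure $1$.
For $t\in\mathbb{R}^{d}$ let $L_{t}$ be the operator $-\Delta+q$ on the cell with
the conditions $u(x+\omega)=e^{i(t,\omega)}u(x)$, $\omega\in\Omega$. It depends
only on $t$ modulo $\Gamma$. Its eigenvalues
$\Lambda_{1}(t)\leq\Lambda_{2}(t)\leq\dots$ sweep out $\Spec L$ as $t$ varies,
and its eigenfunctions are the Bloch functions. The isoenergetic surface of
energy $\lambda$ is
$I_{\lambda}=\{t\in\mathbb{R}^{d}/\Gamma:\lambda\in\Spec L_{t}\}$.

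Veliev \cite{V} described these objects at high energy for periodic potentials
\begin{equation}\label{s0}
q\in W_{2}^{s},\qquad s\geq s_{0}=\tfrac{3d-1}{2}(3^{d}+d+2)+\tfrac14d3^{d}+d+6.
\end{equation}
We prove his theorem under a weaker hypothesis. Fix numbers $\alpha,m,p$ with
\begin{equation}\label{par}
0<\alpha\leq\frac{1}{2d+3},\qquad m=\frac{d-1}{\alpha}+d^{2},\qquad p\geq m+3,
\end{equation}
and assume that
\[
M=1+\sum_{\gamma\in\Gamma}(1+|\gamma|)^{p}|q_{\gamma}|<\infty.
\]
By the Cauchy--Schwarz inequality this holds if $q\in W_{2}^{s}$ and $s>p+d/2$.
For a large parameter $\rho$ put
\[
R=\rho^{\alpha},\qquad\varepsilon=R^{-m}=\rho^{1-d}R^{-d^{2}},\qquad
\Gamma(r)=\{\gamma\in\Gamma:0<|\gamma|<r\}.
\]
The non-resonance domain is, as in \cite{V},
\[
U=\{\xi\in\mathbb{R}^{d}:\ \bigl||\xi+\gamma|^{2}-|\xi|^{2}\bigr|\geq R^{3}
\text{ for all }\gamma\in\Gamma(pR)\}.
\]

In Section 2 we show that for $\xi\in U$ the operator $L_{\xi}$ has an
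eigenvalue
\begin{equation}\label{ev}
\Lambda=|\xi|^{2}+F_{k-1}(\xi)+O(\rho^{-3k\alpha}),
\end{equation}
where $1\leq k\leq p/3$ and the functions $F_{k}$ are explicit. Moreover, every
eigenvalue, resonant or not, is within $O(\rho^{-p\alpha})$ of an eigenvalue of
an explicit finite matrix (Theorem 1). Sections 3 and 4 contain the main result
(Theorems 2 and 3): there is an open set $B\subset U$, called the simple set,
with the following properties.

\smallskip
Property 1. For $\xi\in B$ the formulas (\ref{ev}) single out one eigenvalue
$\Lambda(\xi)$. It is simple and analytic in $\xi$, and
$\nabla\Lambda(\xi)=2\xi+O(\rho^{1-6\alpha})$.

Property 2. For $1\leq k\leq(p-m)/3$ its normalized Bloch function satisfies
\begin{equation}\label{ef}
\Psi_{\xi}(x)=e^{i(\xi,x)}+\Phi_{k-1}(x)+O(\rho^{-3k\alpha})
\end{equation}
in $L_{2}$ of the cell, where the $\Phi_{k}$ are explicit finite sums of plane
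waves.

Property 3. The hypersurface $\{\xi\in B:\Lambda(\xi)=\rho^{2}\}$ projects
one-to-one into $I_{\rho^{2}}$, and its measure is at least
$1-O(\rho^{-\alpha})$ times that of the sphere $|\xi|=\rho$. In particular
$\Spec L$ has finitely many gaps. Also, $B$ fills the shell
$\rho/2\leq|\xi|\leq2\rho$ up to a fraction $O(\rho^{-\alpha})$ of its volume.

\smallskip
The theorem of \cite{V} (Theorems 3--5 there) is the case
$\alpha=(3^{d}+d+2)^{-1}$, $p=s-d$. Indeed, $d^{2}\leq\frac14d3^{d}$ gives
$m\leq s_{0}-d-6$, so (\ref{s0}) implies (\ref{par}), and our range of $k$ in
(\ref{ef}) contains his range $k\leq1+(s-s_{0})/3$. Since $d^{2}\alpha\leq1$, the
width $\varepsilon/(10\rho)$ of the layer in our Theorem 3(a) exceeds his width
$\rho^{-d-1-2\alpha}/7$. We do not reproduce his auxiliary sets: our $B$ is
defined directly by the isolation of the eigenvalue. The choice
$\alpha=1/(2d+3)$, $p=3d^{2}+d$ gives Properties 1--3 for every
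$s>3d^{2}+\frac32d$.

The proof has two steps.

Step 1. We write $L_{\xi}$ as a matrix indexed by $\Gamma$. An eigenvector is
concentrated near the lattice points of a thin spherical shell, and these points
fall into small separated groups. Cutting the eigenvector between the groups
gives approximate eigenvectors for truncations of the matrix to \emph{balls of
fixed radius}. The outcome is the inequality (\ref{key}), in which the groups no
longer appear. It yields both the resonance formulas and a criterion for
simplicity.

Step 2. After subtraction of $|\xi|^{2}$, the eigenvalues of a fixed truncation
are globally Lipschitz in $\xi$. So the criterion can fail only near the
intersection of two perturbed spheres. A half-plane bounded by the line of their
centres meets this set in a set of very small diameter (Lemma 5). This one
observation handles resonance and non-resonance eigenvalues alike.

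The finiteness of the number of gaps was proved for $d=2$ by Skriganov \cite{S1}
and by Dahlberg and Trubowitz \cite{DT}, for $d=3$ by Skriganov \cite{S2}, and
for $d\leq4$ by Helffer and Mohamed \cite{HM}. Perturbation formulas were
obtained by Veliev \cite{V0}, by Feldman, Kn\"orrer and Trubowitz \cite{FKT}, and
by Karpeshina \cite{K}. The works closest to ours are the proofs for all
dimensions and lattices by Veliev \cite{V,V2}, Parnovski \cite{P}, Parnovski and
Sobolev \cite{PS}, and Ivrii \cite{I}. Each of them divides the resonance region
into zones according to the resonant lattice directions, with a separate scale
for each rank, and builds a reduced operator for each zone. In addition,
\cite{P} matches exact and approximate eigenvalues with multiplicities, and
\cite{PS,I} use a pseudodifferential gauge transform. None of this is needed
here. On the other hand, \cite{PS,I} treat more general operators, and \cite{P}
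gives a better bound for the overlap of bands than our argument would.

Several ideas below are borrowed. The plan of imposing simplicity conditions on
an approximate isoenergetic surface and then using the intermediate value
theorem is Veliev's. So are the iteration defining $F_{k}$ and the Lipschitz
bound for resonance eigenvalues. Approximation by finite truncations and
transversality of translated surfaces are used in \cite{V,P}. Lemma 2 is a
version of Bourgain's cluster lemma \cite{B}, extended to all lattices by Berti
and Maspero \cite{BM}; similar clusters occur in \cite{PS}. The weighted estimate
in Lemma 3 follows Agmon's method \cite{A}, and approximate eigenvectors are used
for non-resonance eigenvalues in \cite{BLM}. Our contribution is the reduction
to fixed balls in Lemma 3 and the resulting treatment of all crossings by
Lemma 5.

Throughout, $\rho$ is sufficiently large. The constants $c_{i}$ and those in
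$O(\cdot)$ do not depend on $\rho$, on the quasimomenta or on the energy. We write
$\mu$ for $(d-1)$-dimensional measure and count eigenvalues with multiplicity.
From operator theory we use the min--max principle, the inequality
\begin{equation}\label{qm}
\dist(z,\Spec A)\,\|v\|\leq\|(A-z)v\|
\end{equation}
for self-adjoint $A$, and the following fact \cite[Chapter VII]{Ka}. A simple
isolated eigenvalue of an analytic self-adjoint family $A(\xi)$ with fixed domain
is analytic, and its partial derivatives are $((\partial_{j}A)\psi,\psi)$, where
$\psi$ is the normalized eigenvector.

\section{Asymptotic Formulas for the Bloch Eigenvalues}

Identify $v\in\ell^{2}(\Gamma)$ with $\sum v(\gamma)e^{i(\xi+\gamma,x)}$, and let
$e_{0}$ be the basis vector at $\gamma=0$. Then $L_{\xi}$ becomes
\[
(H(\xi)v)(\gamma)=|\xi+\gamma|^{2}v(\gamma)+(Qv)(\gamma),\qquad
(Qv)(\gamma)=\sum_{\gamma'}q_{\gamma-\gamma'}v(\gamma').
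\]
Let $H_{r}(\xi)$ be the truncation of this matrix to the indices $|\gamma|<r$.
For $b\in\Gamma$, a shift of indices identifies $H_{r}(\xi+b)$ with the
truncation of $H(\xi)$ to $|\gamma-b|<r$. Young's inequality gives $\|Q\|\leq M$
and, for a positive weight $w$,
\begin{equation}\label{w}
\|wQv\|\leq M\|wv\|\quad\text{if}\quad
w(\gamma)\leq(1+|\gamma-\gamma'|)^{p}w(\gamma')\text{ for all }\gamma,\gamma'.
\end{equation}
The quadratic form of $H(\xi)+M$ is
$\sum|\xi+\gamma|^{2}|v(\gamma)|^{2}+\|(Q+M)^{1/2}v\|^{2}$. For $\|v\|=1$ its
square root is $1$-Lipschitz in $\xi$, so the min--max principle gives
\begin{equation}\label{lip}
\bigl|\sqrt{\Lambda_{n}(\xi)+M}-\sqrt{\Lambda_{n}(\xi')+M}\bigr|\leq|\xi-\xi'|.
\end{equation}

Let $\xi\in U$. Since $\|Q\|\leq M$, the matrix $H_{R}(\xi)$ has a simple
eigenvalue
\[
F(\xi)=|\xi|^{2}+f(\xi),\qquad|f(\xi)|\leq M,
\]
and its other eigenvalues are at distance at least $R^{3}-M$ from $|\xi|^{2}$.
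For $|z|\leq M$ put
\[
(T_{z}v)(\gamma)=\frac{(Qv)(\gamma)}{z+|\xi|^{2}-|\xi+\gamma|^{2}}
\quad\text{if }\gamma\in\Gamma(R),\qquad(T_{z}v)(\gamma)=0\quad\text{otherwise}.
\]
Then $\|T_{z}\|=O(R^{-3})$ and $\|T_{z}-T_{z'}\|=O(R^{-6}|z-z'|)$. An eigenvector
$u$ of $H_{R}(\xi)$ belonging to $F(\xi)$, extended by zero, satisfies
$u=u(0)e_{0}+T_{f}u$ and $fu(0)=(Qu)(0)$. Hence we may take $u(0)=1$, and then
\[
u=\sum_{j\geq0}T_{f}^{j}e_{0},\qquad f=(Qu)(0).
\]
The explicit approximations to $u$ and $f$ are
\begin{equation}\label{it}
u_{0}=e_{0},\quad F_{0}=0,\qquad
u_{k}=\sum_{j=0}^{k}T_{F_{k-1}}^{j}e_{0},\quad F_{k}=(Qu_{k})(0).
\end{equation}

\begin{lemma}
For $\xi,\xi'\in U$ and each fixed $k\geq0$,
\begin{align}
\|u-u_{k}\|+|f-F_{k}|&=O(R^{-3(k+1)}),\label{a}\\
\|(H(\xi)-F(\xi))u\|&\leq2MR^{-p},\label{b}\\
|f(\xi)-f(\xi')|&=O(R^{-5}|\xi-\xi'|).\label{c}
\end{align}
\end{lemma}

\begin{proof}
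The terms with $j>k$ in the series for $u$ sum to $O(R^{-3(k+1)})$. For $k\geq1$,
replacing $f$ by $F_{k-1}$ in the remaining terms costs $O(R^{-6}|f-F_{k-1}|)$.
Also $f-F_{k}=(Q(u-u_{k}))(0)$, including the case $k=0$ because $q_{0}=0$. So
(\ref{a}) follows by induction.

Take $w=(1+|\gamma|)^{p}$. From $u=e_{0}+T_{f}u$ and (\ref{w}) we get
$\|wu\|\leq1+O(R^{-3})\|wu\|$, so $\|wu\|\leq2$ and $\|wQu\|\leq2M$. The vector
$(H(\xi)-F(\xi))u$ is the restriction of $Qu$ to $|\gamma|\geq R$, which gives
(\ref{b}).

Let $u'$ be the vector $u$ at $\xi'$. The matrices $H_{R}(\xi)-|\xi|^{2}$ and
$H_{R}(\xi')-|\xi'|^{2}$ differ by the diagonal matrix with entries
$2(\xi-\xi',\gamma)$. Therefore
\[
(f(\xi)-f(\xi'))\,(u,u')=\sum_{\gamma\in\Gamma(R)}2(\xi-\xi',\gamma)\,
u(\gamma)\overline{u'(\gamma)}.
\]
Both $u$ and $u'$ equal $e_{0}+O(R^{-3})$, and (\ref{c}) follows.
\end{proof}

To treat the other eigenvalues we need one fact about the lattice.

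\begin{lemma}
Let $\eta_{0},\dots,\eta_{n}\in\mathbb{R}^{d}$ satisfy
$\eta_{j+1}-\eta_{j}\in\Gamma(2R)$ and
$\bigl||\eta_{j}|^{2}-|\eta_{0}|^{2}\bigr|\leq4M$ for all $j$. Then
$|\eta_{n}-\eta_{0}|\leq c_{1}R^{d+1}$, where $c_{1}$ depends only on $\Gamma$
and $M$.
\end{lemma}

\begin{proof}
Let $P_{j}$ be the orthogonal projection onto the span of the first $j$ steps,
and put $a_{j}=R+|P_{j}\eta_{0}|$, so that $a_{0}=R$. Since $\eta_{j}-\eta_{0}$
lies in this span,
$|P_{j}\eta_{j}|^{2}-|P_{j}\eta_{0}|^{2}=|\eta_{j}|^{2}-|\eta_{0}|^{2}\leq4M$.
Hence $|P_{j}\eta_{j}|=O(a_{j})$ and $|\eta_{j}-\eta_{0}|=O(a_{j})$.

We have $a_{j+1}=a_{j}$ unless the step $\gamma=\eta_{j+1}-\eta_{j}$ enlarges the
span, which happens $k\leq d$ times. For such a step write
$\gamma=P_{j}\gamma+h\nu$ with $|\nu|=1$ and $0<h<2R$. Then
$(\eta_{0},\nu)=(\eta_{j},\nu)$ and
$2(\eta_{j},\gamma)=|\eta_{j+1}|^{2}-|\eta_{j}|^{2}-|\gamma|^{2}=O(R^{2})$, so
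\[
h\,|(\eta_{0},\nu)|=|(\eta_{j},\gamma)-(P_{j}\eta_{j},\gamma)|=O(Ra_{j}).
\]
Thus $a_{j+1}\leq a_{j}+|(\eta_{0},\nu)|=O(Ra_{j}/h)$. The product of the $k$
heights $h$ is the norm of the exterior product of these $k$ steps. This is a
nonzero element of the lattice $\bigwedge^{k}\Gamma$, so its norm is bounded
below by a positive constant. Consequently $a_{n}=O(R^{k+1})$.
\end{proof}

Put $D=(2c_{1}+6)R^{d+1}$ and
\[
C(\eta)=H_{R}(\eta)\quad\text{if }\eta\in U,\qquad
C(\eta)=H_{D}(\eta)\quad\text{if }\eta\notin U.
\]

\begin{lemma}
Let $\xi\in\mathbb{R}^{d}$, $H(\xi)\psi=\Lambda\psi$, $\|\psi\|=1$ and
$\bigl|\Lambda-|\xi|^{2}\bigr|\leq\frac12R^{3}$. Put
\[
\Sigma=\{0\}\cup\{b\in\Gamma:\bigl||\xi+b|^{2}-\Lambda\bigr|\leq2M\}.
\]
Then $\sum_{b\in\Sigma}|\psi(b)|^{2}\geq\frac34$ and
\begin{equation}\label{key}
\sum_{b\in\Sigma}\dist\bigl(\Lambda,\Spec C(\xi+b)\bigr)^{2}\,|\psi(b)|^{2}
\leq(4MR^{-p})^{2}.
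\end{equation}
\end{lemma}

\begin{proof}
Outside $\Sigma$ the eigenvalue equation gives $|\psi|\leq|Q\psi|/(2M)$
pointwise. This proves the first assertion. The bounded weight
\[
w(z)=\bigl(1+\min\{R,\dist(z,\Sigma)\}\bigr)^{p},\qquad z\in\mathbb{R}^{d},
\]
equals $1$ on $\Sigma$ and satisfies $w(z)\leq(1+|z-z'|)^{p}w(z')$. So the same
pointwise bound and (\ref{w}) give $\|w\psi\|\leq1+\frac12\|w\psi\|$, that is,
$\|w\psi\|\leq2$.

Call the set of lattice points in a connected component of
$\{z:\dist(z,\Sigma)<R\}$ a \emph{block}. For a block $G$ put
$\psi_{G}=1_{G}\psi$ and $r_{G}=(H(\xi)-\Lambda)\psi_{G}$. Then
\[
r_{G}(\gamma)=\sum_{\gamma'}q_{\gamma-\gamma'}
\bigl(1_{G}(\gamma')-1_{G}(\gamma)\bigr)\psi(\gamma').
\]
A pair $\gamma,\gamma'$ contributes for at most two blocks. If it contributes at
all, the segment $[\gamma,\gamma']$ contains a point $z$ with
$\dist(z,\Sigma)\geq R$, and so
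$R^{p}\leq w(z)\leq(1+|\gamma-\gamma'|)^{p}w(\gamma')$. Hence
\[
\sum_{G}|r_{G}(\gamma)|\leq2R^{-p}\sum_{\gamma'}
(1+|\gamma-\gamma'|)^{p}|q_{\gamma-\gamma'}|\,w(\gamma')|\psi(\gamma')|,
\]
and Young's inequality gives
\begin{equation}\label{res}
\sum_{G}\|r_{G}\|^{2}\leq(4MR^{-p})^{2}.
\end{equation}

Any two points of $\Sigma\cap G$ are joined by a chain of distinct points of
$\Sigma$ with steps shorter than $2R$. Deleting $0$ leaves at most two chains,
and Lemma 2 applies to their translates by $\xi$. So the diameter of $G$ is less
than $D$. Next, the numbers $|\xi+b|^{2}$, $b\in\Sigma$, differ from each other by
less than $R^{3}$. Hence if $b\in\Sigma\cap G$ and $\xi+b\in U$, no other point
of $\Sigma$ is within $2R$ of $b$, and $G=\{\gamma:|\gamma-b|<R\}$.

Thus for every $b\in\Sigma\cap G$ the matrix $C(\xi+b)$ is the truncation of
$H(\xi)$ to a set containing $G$. By (\ref{qm}),
\[
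\dist\bigl(\Lambda,\Spec C(\xi+b)\bigr)\,\|\psi_{G}\|\leq\|r_{G}\|.
\]
So the terms of (\ref{key}) with $b\in G$ sum to at most $\|r_{G}\|^{2}$, and
(\ref{res}) completes the proof.
\end{proof}

\begin{theorem}
$(a)$ For $\xi\in U$ the operator $L_{\xi}$ has an eigenvalue within $2MR^{-p}$
of $F(\xi)$. It satisfies (\ref{ev}) for $1\leq k\leq p/3$.

$(b)$ Let $\xi,\Lambda,\psi$ be as in Lemma 3, and let
$|\psi(0)|\geq c_{2}R^{-c}$ with fixed $c_{2}>0$ and $c\leq p$. Then $\Lambda$ is
within $O(R^{c-p})$ of an eigenvalue of $C(\xi)$. If $\xi\in U$, then (\ref{ev})
holds for $1\leq k\leq(p-c)/3$.

$(c)$ Every eigenvalue $\Lambda$ of $L_{t}$ is within $5MR^{-p}$ of an eigenvalue
of $C(\eta)$ for some $\eta\in t+\Gamma$ with
$\bigl||\eta|^{2}-\Lambda\bigr|\leq2M$. If $\eta\in U$, this eigenvalue is
$F(\eta)$.
\end{theorem}

\begin{proof}
Part $(a)$ follows from (\ref{qm}), (\ref{b}) and (\ref{a}), since $\|u\|\geq1$.
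For $(b)$, keep only the term $b=0$ in (\ref{key}). For $(c)$, choose
$\xi\in t+\Gamma$ with $\bigl||\xi|^{2}-\Lambda\bigr|\leq M$, which is possible
because $\|Q\|\leq M$, and compare the two assertions of Lemma 3. At a point
$\eta\in U$ the eigenvalue found in $(b)$ or $(c)$ must be $F(\eta)$, since the
others are at distance at least $R^{3}-M$ from $|\eta|^{2}$. Then (\ref{a})
gives (\ref{ev}).
\end{proof}

The next two remarks compare these formulas with those of \cite{V}. They are not
used later.

\begin{remark}\rm
Written out, $F_{k}$ is a sum over the closed paths
$0,\gamma_{1},\dots,\gamma_{j},0$ with $1\leq j\leq k$ and
$\gamma_{i}\in\Gamma(R)$. A path contributes the product of the Fourier
coefficients of its steps, divided by
$\prod_{i}(F_{k-1}+|\xi|^{2}-|\xi+\gamma_{i}|^{2})$. In \cite{V} the bound $R$ is
imposed on the first $j$ steps instead of the vertices. A path admitted by only
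one of these rules has length at least $R$, so all such paths contribute
$O(R^{-p})$, because $M<\infty$. By induction the two versions of $F_{k}$,
$k\leq p/3$, differ by $O(R^{-p})$. Either may be used in (\ref{ev}).
\end{remark}

\begin{remark}\rm
By (\ref{res}), Theorem 1$(b)$ holds for the truncation of $H(\xi)$ to any set
containing the block of $0$. This covers the resonance matrices of
\cite[Theorem 2]{V}. There $\bigl||\xi+\gamma|^{2}-|\xi|^{2}\bigr|$ is less than
$R^{3^{k}}$ for $k$ independent vectors $\gamma\in\Gamma(pR)$, with real span $P$,
and is at least $R^{3^{k+1}}$ for $\gamma\in\Gamma(pR)\setminus P$. The index set,
read as in the proof of \cite[Lemma 1]{V}, contains all lattice points within $R$
of $\{b\in\Gamma\cap P:|b|<\frac12R^{3^{k+1}/2}\}$. By Cramer's rule the
projection $v$ of $\xi$ onto $P$ is $O(R^{3^{k}+k-1})$. The same bound holds for
$b\in\Sigma\cap P$, since $|v+b|^{2}\leq|v|^{2}+R^{3}$. If also $b+a\in\Sigma$
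and $|a|<2R$, then
\[
|\xi+a|^{2}-|\xi|^{2}=|\xi+b+a|^{2}-|\xi+b|^{2}-2(a,b)=O(R^{3^{k}+k}),
\]
which forces $a\in P$. So chains starting at $0$ stay in $P$. As
$3^{k}+k-1<3^{k+1}/2$, the block of $0$ lies in the index set.
\end{remark}

\section{Asymptotic Formulas for the Bloch Functions}

Define the \emph{simple set} $B$ as the set of interior points $\xi$ of $U$ such
that $\rho/3<|\xi|<3\rho$ and $L_{\xi}$ has exactly one eigenvalue in
$[F(\xi)-\varepsilon,F(\xi)+\varepsilon]$. Denote this eigenvalue by
$\Lambda(\xi)$. By Theorem 1$(a)$,
\begin{equation}\label{close}
|\Lambda(\xi)-F(\xi)|\leq2MR^{-p}=o(\varepsilon).
\end{equation}
Using the vectors (\ref{it}), define $\Phi_{k}$ by
\[
e^{i(\xi,x)}+\Phi_{k}(x)=\|u_{k}\|^{-1}\sum_{|\gamma|<R}u_{k}(\gamma)e^{i(\xi+\gamma,x)}.
\]
In particular,
\[
\Phi_{0}=0,\qquad\Phi_{1}(x)=\sum_{\gamma\in\Gamma(R)}
\frac{q_{\gamma}e^{i(\xi+\gamma,x)}}{|\xi|^{2}-|\xi+\gamma|^{2}}+O(R^{-6}).
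\]

\begin{theorem}
$(a)$ The set $B$ is open. For $\xi\in B$ the eigenvalue $\Lambda(\xi)$ is
simple, and it is the only one satisfying (\ref{ev}) for all $k\leq p/3$. On each
component of $B$ it is analytic and equals $\Lambda_{N}(\xi)$ with a fixed $N$.

$(b)$ With a suitable choice of phase, the normalized Bloch function $\Psi_{\xi}$
of $\Lambda(\xi)$ satisfies (\ref{ef}) for $1\leq k\leq(p-m)/3$.

$(c)$ On $B$ we have $\nabla\Lambda(\xi)=2\xi+O(\rho^{1-6\alpha})$.
\end{theorem}

\begin{proof}
$(a)$ At a point of $B$ we have
$\Lambda_{N-1}<F-\varepsilon<\Lambda_{N}<F+\varepsilon<\Lambda_{N+1}$ for some
$N$. By (\ref{lip}) and (\ref{c}) these inequalities persist nearby. So $B$ is
open, $N$ is locally constant, and $\Lambda$ is simple and analytic. Since
$3[p/3]>m$, an eigenvalue satisfying (\ref{ev}) with $k=[p/3]$ is
$F(\xi)+o(\varepsilon)$ by (\ref{a}), and therefore equals $\Lambda(\xi)$.

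$(b)$ Let $\psi\in\ell^{2}(\Gamma)$ represent $\Psi_{\xi}$. The other eigenvalues
are farther than $\varepsilon$ from $F(\xi)$. So by (\ref{b}) the component of
$u$ orthogonal to $\psi$ has norm at most $2MR^{-p}/\varepsilon=2MR^{m-p}$. With
a suitable phase, $\psi=u/\|u\|+O(R^{m-p})$. Now apply (\ref{a}).

$(c)$ The formula for the derivative of a simple eigenvalue reads
\[
\nabla\Lambda(\xi)=2\xi+2\sum_{\gamma\neq0}\gamma\,|\psi(\gamma)|^{2}.
\]
By $(b)$ with $k=1$, the terms with $|\gamma|\leq9\rho$ sum to $O(\rho R^{-6})$.
For $|\gamma|>9\rho$ we have $|\xi+\gamma|^{2}-\Lambda\geq|\gamma|$, hence
$|\psi(\gamma)|\leq|(Q\psi)(\gamma)|/|\gamma|$. These terms sum to $O(\rho^{-1})$.
\end{proof}

To find points of $B$ we use a criterion that involves only finite matrices.

\begin{lemma}
Let $\xi\in U$, and suppose that
\begin{equation}\label{simple}
\dist\bigl(F(\xi),\Spec C(\xi+b)\bigr)>3\varepsilon
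\end{equation}
for all $b\in\Gamma\setminus\{0\}$ with
$\bigl||\xi+b|^{2}-|\xi|^{2}\bigr|\leq3M$. Then $L_{\xi}$ has at most one
eigenvalue in $[F(\xi)-2\varepsilon,F(\xi)+2\varepsilon]$.
\end{lemma}

\begin{proof}
Apply Lemma 3 to any such eigenvalue $\Lambda$ and any normalized eigenvector
$\psi$. Since $\bigl|\Lambda-|\xi|^{2}\bigr|\leq1\leq M$, each
$b\in\Sigma\setminus\{0\}$ satisfies (\ref{simple}), so its distance in
(\ref{key}) exceeds $\varepsilon$. Therefore
\[
|\psi(0)|^{2}\geq\tfrac34-(4MR^{m-p})^{2}>\tfrac12.
\]
By Bessel's inequality, two orthonormal vectors cannot both have this property.
\end{proof}

\section{The Simple Set and the Isoenergetic Surfaces}

Let $\Theta$ be the set of unit vectors $\theta$ with
$|(\theta,\gamma)|\geq R^{-d-1}|\gamma|$ for all $\gamma\in\Gamma(pR)$. Its
complement in the unit sphere is a union of $O(R^{d})$ belts of width
$O(R^{-d-1})$, and so has measure $O(R^{-1})$. Put
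\[
W=\{r\theta:\ \theta\in\Theta,\ \rho/3\leq r\leq3\rho\},
\]
and note that $W=-W$. By (\ref{par}), $W$ is at distance at least
$\frac13\rho R^{-d-1}\geq\frac13R^{d+2}$ from each hyperplane $\gamma^{\perp}$,
$\gamma\in\Gamma(pR)$. Every point outside $U$ is within $O(R^{3})$ of one of
these hyperplanes. Hence
\begin{equation}\label{far}
\dist(W,\mathbb{R}^{d}\setminus U)\geq\tfrac14R^{d+2}.
\end{equation}
In the interior of $U$ the simple eigenvalue $F$ is analytic, and by Lemma 1
\begin{equation}\label{F}
F(\xi)=|\xi|^{2}+O(R^{-3}),\qquad\nabla F(\xi)=2\xi+O(R^{-5}).
\end{equation}

Let $\rho^{2}/5\leq\lambda\leq5\rho^{2}$. By (\ref{F}), the approximate
isoenergetic surface
\[
S_{\lambda}=\{\xi\in W:F(\xi)=\lambda\}
\]
has exactly one point in each direction $\theta\in\Theta$. Let $V_{\lambda}$
consist of the points of $S_{\lambda}$ that satisfy the hypothesis of Lemma 4.
We measure a set $X$ by its solid angle $\sigma(X)=\mu\{\xi/|\xi|:\xi\in X\}$.
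The following lemma will bound $\sigma(S_{\lambda}\setminus V_{\lambda})$. In it
$\kappa=8+1/\ell$, where $\ell$ is the least length of a nonzero vector of
$\Gamma$.

\begin{lemma}
Let $b\in\Gamma\setminus\{0\}$, $K\geq R^{-2}$, and let $g$ be a real
$K$-Lipschitz function on a Borel set $X\subset S_{\lambda}$. Suppose that for
all $\xi\in X$
\begin{gather*}
\bigl||\xi+b|^{2}+g(\xi)-\lambda\bigr|\leq3\varepsilon,\qquad
\bigl||\xi+b|^{2}-|\xi|^{2}\bigr|\leq K,\\
\min\{|b|,|\xi+b/2|\}\geq\kappa K.
\end{gather*}
Then $\sigma(X)=O(\varepsilon/(K\rho))$.
\end{lemma}

\begin{proof}
Let $\xi,\xi'\in X$ lie in one half-plane bounded by the line $\mathbb{R}b$. Put
$\delta=|\xi-\xi'|$ and $E=K\delta+6\varepsilon$. In passing from $\xi$ to $\xi'$,
each of the numbers $|\xi|^{2}=\lambda-f(\xi)$ and $|\xi+b|^{2}$ changes by at
most $E$, by (\ref{c}) and the first hypothesis.

Let $(x,y)$ and $(x',y')$ be the Cartesian coordinates of $\xi+b/2$ and
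$\xi'+b/2$ in the half-plane, with the first axis along $b$ and $y,y'\geq0$. Then
\[
|\xi+b|^{2}-|\xi|^{2}=2|b|x,\qquad
|\xi+b|^{2}+|\xi|^{2}=2(x^{2}+y^{2})+\tfrac12|b|^{2}.
\]
The first identity gives $|x|\leq K/(2\ell)\leq\frac12|\xi+b/2|$. Hence
$y\geq\frac12|\xi+b/2|\geq\max\{|x|,4K\}$, and likewise for $x',y'$. Comparing the
identities at $\xi$ and at $\xi'$, we get
\[
|x-x'|\leq\frac{E}{|b|}\leq\frac{E}{8K},\qquad
|y-y'|\leq\frac{E+|x^{2}-x'^{2}|}{y+y'}\leq\frac{E}{8K}+|x-x'|.
\]
So $\delta\leq E/(2K)=\delta/2+3\varepsilon/K$, that is,
$\delta\leq6\varepsilon/K$.

Since $|\xi|\geq\rho/3$ on $X$, the directions of $X$ meet each meridian of the
unit sphere with poles $\pm b/|b|$ in a set of length $O(\varepsilon/(K\rho))$.
Integration over the meridians proves the lemma.
\end{proof}

\begin{theorem}
Let $\rho^{2}/5\leq\lambda\leq5\rho^{2}$, and let $\mu_{\lambda}$ be the measure
of the sphere $|\xi|^{2}=\lambda$.

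$(a)$ We have $\mu(V_{\lambda})>(1-c_{3}\rho^{-\alpha})\mu_{\lambda}$, and every
point within $\varepsilon/(10\rho)$ of a point of $V_{\lambda}$ belongs to $B$.

$(b)$ The set $I_{\lambda}'=\{\xi\in B:\Lambda(\xi)=\lambda\}$ is an analytic
hypersurface. Reduction modulo $\Gamma$ maps it one-to-one onto a subset
$I_{\lambda}''$ of $I_{\lambda}$, and
\[
\mu(I_{\lambda}'')=\mu(I_{\lambda}')>(1-c_{3}\rho^{-\alpha})\mu_{\lambda}.
\]
In particular $\Spec L$ contains a half-line and has finitely many gaps.

$(c)$ The set $\{\rho/2\leq|\xi|\leq2\rho\}\setminus B$ has volume
$O(\rho^{d-\alpha})$.
\end{theorem}

\begin{proof}
Estimations 1--3 below show that
\begin{equation}\label{bad}
\sigma(S_{\lambda}\setminus V_{\lambda})=O(R^{-1}).
\end{equation}

$(a)$ By (\ref{bad}), the directions of $V_{\lambda}$ cover the unit sphere up to
a set of measure $O(R^{-1})$. The set $V_{\lambda}$ lies outside the sphere
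$|\xi|^{2}=\lambda-1$, and radial projection onto a sphere from outside does not
increase $\mu$. This gives the bound for $\mu(V_{\lambda})$.

Let $a\in V_{\lambda}$ and $|\xi-a|\leq\varepsilon/(10\rho)$. By (\ref{far}) and
(\ref{F}), $\xi$ is an interior point of $U$ and $\rho/3<|\xi|<3\rho$. Since
$2\sqrt5<5$, we also have $|F(\xi)-\lambda|\leq5\rho|\xi-a|\leq\varepsilon/2$.
Suppose that $|\Lambda_{n}(\xi)-F(\xi)|\leq\varepsilon$. Then (\ref{lip}) gives
$|\Lambda_{n}(a)-\Lambda_{n}(\xi)|\leq5\rho|\xi-a|\leq\varepsilon/2$, and so
$|\Lambda_{n}(a)-F(a)|\leq2\varepsilon$. Lemma 4 allows at most one such $n$, and
Theorem 1$(a)$ provides one. Thus $\xi\in B$.

$(b)$ By Theorem 2, $\Lambda$ is analytic with nonzero gradient, so
$I_{\lambda}'$ is an analytic hypersurface. For $a\in V_{\lambda}$ consider the
radial segment with midpoint $a$ and half-length $\varepsilon/(10\rho)$. It lies
in $B$ by $(a)$. By (\ref{F}), $F<\lambda-\varepsilon/20$ at one end and
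$F>\lambda+\varepsilon/20$ at the other. By (\ref{close}), the continuous
function $\Lambda-\lambda$ changes sign on the segment. So every direction of
$V_{\lambda}$ is a direction of $I_{\lambda}'$, and radial projection bounds
$\mu(I_{\lambda}')$ exactly as in $(a)$.

Suppose that $\xi$ and $\xi+b$ both lie in $I_{\lambda}'$, where
$b\in\Gamma\setminus\{0\}$. Then $\lambda$ is a simple eigenvalue of
$L_{\xi}=L_{\xi+b}$. By (\ref{ef}) its eigenfunction is, up to phases, within
$O(R^{-3})$ of each of the orthonormal functions $e^{i(\xi,x)}$ and
$e^{i(\xi+b,x)}$, which is impossible. So the reduction is one-to-one. It
preserves $\mu$ because it is a local isometry.

Taking $\lambda=\rho^{2}$, we see that all large numbers lie in $\Spec L$. Only
finitely many bands meet a bounded interval, so the number of gaps is finite.

$(c)$ The points of the shell outside $W$ have volume $O(\rho^{d}R^{-1})$. On the
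rest of the shell use the coordinates $\theta=\xi/|\xi|$ and
$\lambda=F(\xi)\in[\rho^{2}/5,5\rho^{2}]$. By (\ref{F}) the volume element is
$O(\rho^{d-2})\,d\theta\,d\lambda$. Since $V_{\lambda}\subset B$, it remains to
integrate (\ref{bad}) over $\lambda$.
\end{proof}

We now prove (\ref{bad}). For each $\xi\in S_{\lambda}\setminus V_{\lambda}$
there is $b\in\Gamma\setminus\{0\}$ such that
\begin{equation}\label{viol}
\bigl||\xi+b|^{2}-|\xi|^{2}\bigr|\leq3M,\qquad
\dist\bigl(\lambda,\Spec C(\xi+b)\bigr)\leq3\varepsilon.
\end{equation}
Here $|b|\leq7\rho$, so $O(\rho^{d})$ vectors $b$ occur. We distinguish three
cases, and recall that $\varepsilon\rho^{d-1}=R^{-d^{2}}$.

\medskip
ESTIMATION 1. Suppose that $|\xi+b/2|<R^{-1}$. Then $-b/2$ is within distance $1$
of the sphere of radius $\sqrt{\lambda}$, which leaves $O(\rho^{d-1})$ choices of
$b$. For each of them $\xi$ lies in a ball of solid angle $O((R\rho)^{1-d})$. The
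total is $O(R^{1-d})=O(R^{-1})$.

\medskip
ESTIMATION 2. Suppose that $|\xi+b/2|\geq R^{-1}$ and $\xi+b\in U$. The eigenvalue
of $C(\xi+b)$ in (\ref{viol}) is within $O(1)$ of $|\xi+b|^{2}$, so it is
$F(\xi+b)$. As $f=O(R^{-3})$ on $U$, it follows that
$|\xi+b|^{2}-|\xi|^{2}=O(R^{-3})$. For fixed $b$, Lemma 5 therefore applies with
$g(\xi)=f(\xi+b)$ and $K=R^{-2}$, the Lipschitz bound being (\ref{c}). The total
solid angle is
\[
O(\rho^{d}\cdot\varepsilon R^{2}/\rho)=O(R^{2-d^{2}})=O(R^{-1}).
\]

\medskip
ESTIMATION 3. Suppose that $\xi+b\notin U$. Fix $b$ and the index $j$ of the
eigenvalue of $H_{D}(\xi+b)$ in (\ref{viol}); there are $O(D^{d})$ indices. Let
$g(\xi)$ be the $j$-th eigenvalue of $H_{D}(\xi+b)-|\xi+b|^{2}$. This matrix
depends on $\xi$ only through its diagonal entries
$2(\xi+b,\gamma)+|\gamma|^{2}$, $|\gamma|<D$. So $g$ is $2D$-Lipschitz by the
min--max principle. Both $\xi$ and $-\xi$ lie in $W$, so (\ref{far}) shows that
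their distances $|b|$ and $|2\xi+b|$ from $\xi+b$ are at least $\frac14R^{d+2}$.
Since $D=O(R^{d+1})$, Lemma 5 applies with $K=2D$. The total solid angle is
\[
O\bigl(\rho^{d}D^{d}\cdot\varepsilon/(D\rho)\bigr)
=O(R^{(d+1)(d-1)-d^{2}})=O(R^{-1}).
\]
This proves (\ref{bad}) and completes the proof of Theorem 3.

\begin{thebibliography}{99}

\bibitem{A} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of
Second-Order Elliptic Equations}, Princeton University Press, 1982.

\bibitem{BLM} D. Bambusi, B. Langella, R. Montalto, On the spectrum of the
Schr\"odinger operator on $\mathbb{T}^{d}$: a normal form approach,
arXiv:1903.09449.

\bibitem{BM} M. Berti, A. Maspero, Long time dynamics of Schr\"odinger and wave
equations on flat tori, arXiv:1811.06714.

\bibitem{B} J. Bourgain, Quasi-periodic solutions of Hamiltonian perturbations of
2D linear Schr\"odinger equations, Ann. of Math. 148 (1998), 363--439.

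\bibitem{DT} B. E. J. Dahlberg, E. Trubowitz, A remark on two dimensional
periodic potentials, Comment. Math. Helv. 57 (1982), 130--134.

\bibitem{FKT} J. Feldman, H. Kn\"orrer, E. Trubowitz, The perturbatively stable
spectrum of a periodic Schr\"odinger operator, Invent. Math. 100 (1990),
259--300.

\bibitem{HM} B. Helffer, A. Mohamed, Asymptotic of the density of states for the
Schr\"odinger operator with periodic electric potential, Duke Math. J. 92 (1998),
1--60.

\bibitem{I} V. Ivrii, Bethe--Sommerfeld conjecture in semiclassical settings,
arXiv:1902.00335.

\bibitem{K} Yu. E. Karpeshina, \emph{Perturbation Theory for the Schr\"odinger
Operator with a Periodic Potential}, Lecture Notes in Math. 1663, Springer, 1997.

\bibitem{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed.,
Springer, 1976.

\bibitem{P} L. Parnovski, Bethe--Sommerfeld conjecture, Ann. Henri Poincar\'e 9
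(2008), 457--508; arXiv:0801.3096.

\bibitem{PS} L. Parnovski, A. V. Sobolev, Bethe--Sommerfeld conjecture for
periodic operators with strong perturbations, Invent. Math. 181 (2010), 467--540;
arXiv:0907.0887.

\bibitem{S1} M. M. Skriganov, Proof of the Bethe--Sommerfeld conjecture in
dimension two, Dokl. Akad. Nauk SSSR 248 (1979), 39--42.

\bibitem{S2} M. M. Skriganov, The spectrum band structure of the
three-dimensional Schr\"odinger operator with periodic potential, Invent. Math.
80 (1985), 107--121.

\bibitem{V0} O. A. Veliev, Asymptotic formulas for the eigenvalues of a periodic
Schr\"odinger operator and the Bethe--Sommerfeld conjecture, Funct. Anal. Appl.
21 (1987), 87--100.

\bibitem{V} O. A. Veliev, Asymptotic analysis of the periodic Schr\"odinger
operator, arXiv:math-ph/0503034.

\bibitem{V2} O. A. Veliev, Perturbation theory for the periodic multidimensional
Schr\"odinger operator and the Bethe--Sommerfeld conjecture,
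arXiv:math-ph/0610057.

\end{thebibliography}

\end{document}
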